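# Two steps suffice: Vizing's theorem in deterministic linear time on bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn and Dhawan proved that an $n$-vertex graph of maximum degree $\Delta$ can be $(\Delta+1)$-edge-colored in time $\mathrm{poly}(\Delta)\,n$ with probability at least $1-\Delta^{-n}$. Their proof applies entropy compression to a backtracking search for multi-step Vizing chains. We give a short, self-contained proof that uses at most two Vizing chains per edge and no probability. The resulting algorithm is deterministic.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, given by adjacency lists in the RAM model. Vizing [13] proved that $G$ has a proper edge-coloring with $\Delta+1$ colors.

**Previous results.** Gabow, Nishizeki, Kariv, Leven and Terada [9] find such a coloring deterministically in time $O(\Delta m\log n)$. Assadi, Behnezhad, Bhattacharya, Costa, Solomon and Zhang [2] improved this to $m\,2^{O(\sqrt{\log\Delta})}\log n$. For constant $\Delta$, both bounds are of order $n\log n$. Linear time was known for $\Delta\le 3$ [12].

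The first linear-time algorithm for every constant $\Delta$ is the main theorem of Bernshteyn and Dhawan [4, Theorem 1.6]. It is randomized and runs in time $O(\Delta^{17}n)$ with probability at least $1-\Delta^{-n}$. The same authors later obtained time $O(m\Delta^4\log\Delta)$ with a more intricate version of the argument [5]. Assadi et al. [1] obtained time $O(m\log\Delta)$ with high probability, using the Bernshteyn–Dhawan procedure for the last edges.

All three results rest on multi-step Vizing chains [3, 6]. These are grown at random for an unbounded number of steps, with backtracking at self-intersections, and are analyzed by entropy compression.

**What is new.** We prove the following.

> **Theorem.** There is a deterministic algorithm that finds a proper $(\Delta+1)$-edge-coloring of $G$ in time $O(n+\Delta^{15}m)$, and hence in time $O(\Delta^{16}n)$ for $\Delta\ge1$.

This contains [4, Theorem 1.6], with failure probability zero. To our knowledge, no deterministic linear-time algorithm was previously known for any $\Delta\ge4$. We do not optimize the exponent of $\Delta$, and we do not treat the separate distributed results of [4].

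**The idea.** Ignore factors depending on $\Delta$. When $h$ edges are uncolored, an ordinary Vizing chain has average length $O(m/h)$, and summing over $h$ gives $m\log m$. The machinery of [4] lowers the cost per edge to about $\log(m/h)$. Much less is needed, because
$$\sum_{h=1}^m (m/h)^c\le \frac{m}{1-c}\qquad\text{for }0<c<1. \tag{1}$$
Chains with just two steps already have length about $(m/h)^{1/2}$, by double counting. This alone gives expected linear time (Section 3). The slack in (1) then pays for a deterministic search, at cost $(m/h)^{3/4}$ per edge (Section 4).

**Credit.** Lemma 1 is Vizing's argument. Two-step chains whose color pairs are equal or disjoint are due to Grebík and Pikhurko [10], and the resulting bound $\mathrm{poly}(\Delta)\sqrt n$ for one edge is sketched in [3, §3]. Averaging over uncolored edges appears in [11, 4]. Processing many chains with the same colors at once goes back to [9]; see [7, 8] for versions with conflict graphs. Lemma 5 is a standard square-root decomposition. Everything we use is proved below.

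## 2. Kempe paths and Vizing's fan

Delete isolated vertices, so that $n\le 2m$, and put $q=\Delta+1\ge2$. The closed neighborhood $N[x]$ of a vertex $x$ has at most $q$ elements.

A *coloring* is a proper partial edge-coloring with colors $1,\dots,q$. A *hole* is an uncolored edge. To *fill* a hole is to pass to a coloring whose holes are exactly the other holes. A color is *missing* at a vertex if no incident edge has it, and *present* otherwise. Every vertex misses some color.

A *type* is a set $\{\alpha,\beta\}$ of two colors. The edges with these colors form a spanning subgraph $G_{\alpha\beta}$ of maximum degree at most 2. Its path components, including single vertices, are the *Kempe paths* of that type. If $w$ misses $\alpha$ or $\beta$, then its component is a path with end $w$, called the *$\alpha\beta$-path from $w$*. To *flip* a Kempe path is to exchange its two colors. This keeps the coloring proper.

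A Kempe path is *near* $x$ if it has an end in $N[x]$. A vertex lies on at most one Kempe path of each type, and a path has at most two ends. This gives our basic counting fact.

> **(C)** Given a vertex $z$ and a type, there are at most $2q$ vertices $x$ such that $z$ lies on a Kempe path of that type near $x$. Over all types, there are at most $2q\binom q2\le q^3$ such $x$.

For every vertex and color we store the incident edge of that color, if there is one. A step along a Kempe path then takes constant time.

**Lemma 1.** *Let $xy$ be a hole, and for each neighbor $z$ of $x$ let $\mu(z)$ be a color missing at $z$. In time $O(q)$, looking only at $\mu$ and at the colors of the edges at $x$, we can either*

*(a) fill $xy$ by recoloring edges at $x$, or*

*(b) find a color $\beta$ present at $x$ and neighbors $w_1\ne w_2$ of $x$ with $\mu(w_1)=\mu(w_2)=\beta$.*

*In case (b), let $\alpha$ be any color missing at $x$, and let $P_i$ be the $\alpha\beta$-path from $w_i$. At least one of $P_1,P_2$ avoids $x$. If $P_i$ avoids $x$, we can fill $xy$ by flipping $P_i$ and then recoloring edges at $x$.*

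*Proof.* Put $y_0=y$. As long as $\mu(y_j)$ is the color of an edge $xz$ with $z\notin\{y_0,\dots,y_j\}$, put $y_{j+1}=z$. Let $y_k$ be the last vertex obtained, and let $\beta=\mu(y_k)$.

Suppose that a color $c$ is missing at both $x$ and $y_r$, and that $y_j$ misses $\mu(y_j)$ for all $j<r$. Then we can fill the hole by a *shift*: give $xy_j$ the color $\mu(y_j)$ for each $j<r$, and give $xy_r$ the color $c$.

If $x$ misses $\beta$, a shift with $r=k$ and $c=\beta$ gives (a). Otherwise $\beta$ is the color of some $xy_j$ with $1\le j\le k$, and (b) holds with $w_1=y_{j-1}$ and $w_2=y_k$. The three vertices $x,w_1,w_2$ have degree at most 1 in $G_{\alpha\beta}$, so they do not all lie in one component. Hence some $P_i$ avoids $x$.

Flip any $P_i$ that avoids $x$. The edges at $x$ do not change, and $w_i$ now misses $\alpha$. Let $r$ be least such that $y_r$ now misses $\alpha$, and let $j<r$. We have $\mu(y_j)\ne\alpha$, since $\mu(y_j)$ is present at $x$. Moreover, a vertex that stops missing $\beta$ in the flip starts missing $\alpha$. So $y_j$ still misses $\mu(y_j)$, and we can shift with $c=\alpha$. ∎

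## 3. Two steps suffice

Fix a coloring $\varphi$ with $h\ge1$ holes. Kempe paths refer to $\varphi$ unless stated otherwise. Let $\mu(z)$ be the least color missing at $z$ in $\varphi$.

Choose one end $x$ of each hole $xy$ as its *pivot*, and apply Lemma 1. In case (b), take $\alpha=\mu(x)$ and call $P_1,P_2$ the *fan paths* of the hole. Call a vertex $u$ *blocked* for this hole if some Kempe path near $u$ meets $N[x]$.

The next lemma moves the hole along a fan path to an unblocked vertex and fills it there.

**Lemma 2.** *Let $P$ be a fan path of $xy$, from $w\in\{w_1,w_2\}$. Let $u$ be an unblocked vertex of $P$, and let $S$ be the segment of $P$ from $w$ to $u$. We can fill $xy$ by recoloring edges at $x$ and at $u$, exchanging the two colors on $S$, and flipping at most one Kempe path $Q\ne P$ of $\varphi$. The path $Q$ is near $u$, and its type is equal to or disjoint from the type of $P$.*

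*Proof.* Let $\{\alpha,\beta\}$ be the type of $P$, with $\alpha$ missing at $x$. Since $u$ is unblocked:

1. $N[u]\cap N[x]=\varnothing$, because every vertex is an end of some Kempe path.
2. No end of $P$ lies in $N[u]$, because $P$ contains $w\in N[x]$.

*First step.* Let $v$ be the vertex after $u$ on $P$, and uncolor $uv$. The edges at $x$ are unchanged and each $\mu(z)$ is still missing at $z$, so Lemma 1 returns the same $\beta,w_1,w_2$. The $\alpha\beta$-path from $w$ is now $S$. It avoids $x$, since $x$ misses $\alpha$ and is not an end of $S$. So we can fill $xy$ by flipping $S$ and recoloring edges at $x$. Call the resulting coloring $\psi$. It remains to fill $uv$.

Every $z\in N[u]$ still misses $\mu(z)$ in $\psi$. Indeed, by (1), the edges at $z$ have changed only if $z$ lies on $P$, and then only those colored $\alpha$ or $\beta$. In that case $z$ is interior to $P$ by (2), so $\mu(z)\notin\{\alpha,\beta\}$. In particular, $u$ misses a color outside $\{\alpha,\beta\}$ in $\psi$. It also misses one of $\alpha,\beta$, since $uv$ is uncolored.

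*Second step.* Apply Lemma 1 in $\psi$ to the hole $uv$, with pivot $u$ and the same $\mu$. In case (a) we are done. In case (b) we obtain a color $\delta$ present at $u$ and neighbors $w'_1,w'_2$ of $u$ with $\mu(w'_i)=\delta$. Choose $\gamma$ missing at $u$ in $\psi$ so that
$$\gamma\in\{\alpha,\beta\}\iff\delta\in\{\alpha,\beta\}.$$
Then $\{\gamma,\delta\}$ is equal to or disjoint from $\{\alpha,\beta\}$.

Let $Q_i$ be the $\gamma\delta$-path from $w'_i$ in $\varphi$. It is near $u$, so it avoids $N[x]$ and differs from $P$. The recoloring at $x$ therefore does not affect it. Neither do the changes on $P$: either the two types are disjoint, or $Q_i$ and $P$ are different components of $G_{\alpha\beta}$. Thus $Q_i$ is also the $\gamma\delta$-path from $w'_i$ in $\psi$. By Lemma 1, we can fill $uv$ by flipping one of $Q_1,Q_2$ and recoloring edges at $u$. ∎

Now fix an integer
$$L\ge 3q^4\sqrt{m/h}.$$
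A path is *short* if it has at most $L$ vertices, and *long* otherwise. A vertex is *heavy* if some long Kempe path is near it.

A hole is *easy* if it falls under case (a) or has a short fan path that avoids its pivot. By Lemma 1, every other hole has a long fan path. Fix one, and call its first $L$ vertices the *candidates* of the hole. A candidate is *good* if it is neither heavy nor blocked. At a good candidate, the paths $S$ and $Q$ in Lemma 2 are both short.

**Lemma 3.** *At least $h/2$ holes are easy or have at least $L/3$ good candidates.*

*Proof.* We use (C) three times.

- There are at most $q^3n$ pairs $(z,u)$ such that $z$ lies on a Kempe path near $u$. So at most $q^3n/L$ vertices are heavy.
- For a hole with pivot $x$, at most $|N[x]|\,q^3\le q^4\le L/3$ vertices are blocked.
- A fan path is near its pivot, and each vertex is the pivot of fewer than $q$ holes. So each vertex is a candidate of at most $q^4$ holes.

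A hole that is not easy and has fewer than $L/3$ good candidates must have more than $L/3$ heavy candidates. The number of such holes is therefore at most
$$\frac{q^4\cdot q^3n/L}{L/3}\le\frac{6q^7m}{L^2}\le\frac{2h}{3q}\le\frac h2. \qquad ∎$$

**Remark.** Lemmas 1–3 already give expected linear time. Take $L=\lceil3q^4\sqrt{m/h}\,\rceil$ and pick a random hole. If it is easy, fill it. Otherwise pick a random candidate, test it by following each Kempe path near it for at most $L$ steps, and apply Lemma 2 if it is good. A trial takes time $O(q^3L)$ and succeeds with probability at least $1/6$. By the sum (1) with $c=1/2$, the expected total time is $O(q^7m)$.

## 4. The deterministic algorithm

In place of sampling, we examine every candidate of every hole. To afford this, we fill many holes after each such scan (Lemma 4), and we measure paths faster than by walking along them (Lemma 5).

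A *plan* for a hole of $\varphi$ is the recoloring given by Lemma 1 if the hole is easy, or by Lemma 2 at a good candidate. We describe every plan by the data $x,u,S,Q$ of Lemma 2. For an easy hole, put $u=x$ and let $S$ be the flipped fan path, if any. A path that is not used is taken to be empty, with type $\varnothing$.

**Lemma 4.** *Given plans for $p\ge1$ different holes of $\varphi$, in time $O(pL)$ we can choose $\Omega(p/q^8)$ of them and carry them out simultaneously, filling their holes.*

*Proof.* Group the plans by the ordered pair of types of $S$ and $Q$. There are at most $q^4$ groups. Keep a largest one, with $p'\ge p/q^4$ plans.

The *core* of a plan consists of $N[x]$, $N[u]$ and the ends of $S$ and $Q$. It has $O(q)$ vertices. The *support* consists of the core and all vertices of $S$ and $Q$. It contains both ends of every edge that the plan changes. Two plans *conflict* if the core of one meets the support of the other.

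*There are few conflicts.* We use (C) to count the kept plans whose support contains a given vertex $z$. If $z\in N[x]\cup V(S)$, there are at most $3q$ choices for $x$. Otherwise the plan comes from Lemma 2 and $z\in N[u]\cup V(Q)$. Then there are at most $3q$ choices for $u$ and, since $u$ lies on $S$, at most $2q$ choices for $x$ given $u$. Each $x$ is the pivot of fewer than $q$ holes. So $z$ lies in $O(q^3)$ supports, and there are $O(q^4p')$ conflicts in all.

We list the conflicts in time $O(p'L+q^4p')=O(pL)$ by recording at each vertex the supports that contain it. At least half of the kept plans have $O(q^4)$ conflicts each. Choosing greedily among these gives $\Omega(p'/q^4)$ plans, no two of which conflict.

*The chosen plans are compatible.* We check at each vertex $z$ that no incident edge is changed by two plans and that the resulting colors are distinct. This is clear if $z$ lies in at most one chosen support.

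Otherwise $z$ lies in no chosen core. Each plan then acts at $z$ only by exchanging the colors of the two edges of $S$, or of $Q$, or both. Two plans cannot use the same type at $z$: their paths would be intersecting subpaths of one Kempe path, so one would contain an end of the other, which is a conflict. Different types within our group are disjoint by Lemma 2. So the plans exchange disjoint pairs of colors at $z$, as required. ∎

**Lemma 5.** *Let $H$ be a changing graph on $M$ vertices, initially edgeless and always of maximum degree at most 2. Let $b$ be a positive integer that may increase over time. Any sequence of the following operations can be performed in time $O(M)$ plus the sum of their stated costs:*

- *insert or delete an edge, at cost $O(b)$;*
- *given $L$ and an end of a path component, decide whether the component has more than $L$ vertices, at cost $O(1+L/b)$.*

*Proof.* Maintain a partition of the vertices into *blocks*, each a path in $H$ with at most $b$ vertices. Initially the blocks are singletons. The edges of blocks are flagged, and each end of a block stores the other end and the size of the block.

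An insertion leaves the blocks unchanged. When a flagged edge is deleted, break its block into singletons, in time $O(b)$.

To answer a query, move along the path from block to block, adding up sizes, until the path ends or the total exceeds $L$. Whenever the current block and the next one have at most $b$ vertices together, merge them instead of moving on. Each move or merge takes constant time.

When the query ends, the visited blocks have at most $L+b$ vertices in all, and any two consecutive ones have more than $b$. So there were $O(1+L/b)$ moves. Each merge lowers the number of blocks by one, and each deletion raises it by less than $b$. So the total number of merges is at most $M$ plus the sum of $b$ over all deletions. ∎

**Proof of the Theorem.** Start with every edge uncolored. Use Lemma 5 to maintain the disjoint union $H$ of the $\binom q2$ graphs $G_{\alpha\beta}$, which has $M=O(q^2m)$ vertices. While holes remain, let $h$ be their number, set
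$$t=\lceil (m/h)^{1/4}\rceil,\qquad L=3q^4t^2,\qquad b=q^4t,$$
and perform the following round. Note that $b$ never decreases.

*Scan.* For each hole, with pivot $x$, apply Lemma 1 and follow the fan paths for at most $L$ steps. If the hole is easy, record its plan. Otherwise do the following.

- Find all short Kempe paths that meet $N[x]$, by walking at most $L$ steps in both directions from each vertex of $N[x]$ in each $G_{\alpha\beta}$. Mark the closed neighborhoods of their ends. This takes time $O(q^3L)$.
- Decide which candidates are heavy. Each of the $L$ candidates needs at most $q^3$ queries to $H$, each of cost $O(t)$.
- A candidate is good exactly when it is neither heavy nor marked. If there is a good candidate, record the plan that Lemma 2 gives for one of them.

A plan is computed in time $O(L)$ by performing its recolorings and undoing them, without updating $H$. Marks are erased after each hole. So all plans refer to the same coloring, and the scan costs $O(hq^3Lt)=O(hq^7t^3)$.

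*Fill.* By Lemma 3, we have recorded at least $h/2$ plans. Use Lemma 4 to fill $\Omega(h/q^8)$ holes, and at least one, in time $O(hL)$. Then update $H$, doing all deletions before all insertions. Each executed plan changes $O(L)$ edges of $G$, and hence $O(qL)$ edges of $H$. This costs $O(qLb)=O(q^9t^3)$ per filled hole.

*Total time.* Since $t\le2(m/h)^{1/4}$, the cost of a round per hole filled in it is
$$O(q^8\cdot q^7t^3+q^9t^3)=O\big(q^{15}(m/h)^{3/4}\big).$$
Number the edges $1,\dots,m$ in the reverse of the order in which they are filled, breaking ties arbitrarily. Edge $j$ is filled in a round with $h\ge j$. By the sum (1) with $c=3/4$, the total time after deleting isolated vertices is
$$O(q^2m)+O(q^{15})\sum_{j=1}^m(m/j)^{3/4}=O(q^{15}m). \qquad ∎$$

## References

[1] S. Assadi, S. Behnezhad, S. Bhattacharya, M. Costa, S. Solomon and T. Zhang, *Vizing's theorem in near-linear time*, STOC 2025. arXiv:2410.05240.

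[2] S. Assadi, S. Behnezhad, S. Bhattacharya, M. Costa, S. Solomon and T. Zhang, *Vizing's theorem in deterministic almost-linear time*. arXiv:2510.12619.

[3] A. Bernshteyn, *A fast distributed algorithm for $(\Delta+1)$-edge-coloring*, J. Combin. Theory Ser. B (2022). arXiv:2006.15703.

[4] A. Bernshteyn and A. Dhawan, *Fast algorithms for Vizing's theorem on bounded degree graphs*, J. Combin. Theory Ser. B (2025). arXiv:2303.05408.

[5] A. Bernshteyn and A. Dhawan, *A linear-time algorithm for $(1+\varepsilon)\Delta$-edge-coloring*. arXiv:2407.04887.

[6] A. B. G. Christiansen, *The power of multi-step Vizing chains*, STOC 2023. arXiv:2210.07363.

[7] M. Elkin and A. Khuzman, *Efficient parallel $(\Delta+1)$-edge-coloring*. arXiv:2601.13822.

[8] J. T. Fineman and S. A. Mohammadi, *More efficient parallel $(\Delta+1)$-edge coloring*. arXiv:2609.35693.

[9] H. N. Gabow, T. Nishizeki, O. Kariv, D. Leven and O. Terada, *Algorithms for edge-coloring graphs*, technical report, 1985.

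[10] J. Grebík and O. Pikhurko, *Measurable versions of Vizing's theorem*, Adv. Math. 374 (2020).

[11] C. Sinnamon, *Fast and simple edge-coloring algorithms*. arXiv:1907.03201.

[12] S. Skulrattanakulchai, *4-edge-coloring graphs of maximum degree 3 in linear time*, Inform. Process. Lett. 81 (2002).

[13] V. G. Vizing, *On an estimate of the chromatic class of a $p$-graph*, Diskret. Analiz 3 (1964), 25–30.
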